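\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\inhom}{\mathrel{\triangleleft}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\pcdot}{\,\cdot\,}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\SAT}{\mathrm{\#SAT}}
\newcommand{\eps}{\varepsilon}

\title{Complexity monotonicity without side conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a linear combination of homomorphism counts from graphs on at most $s$ vertices. Curticapean showed that an oracle for $p$ allows one to count homomorphisms from a colorful graph $S$ into $n$-vertex graphs in time $4^{\Delta(S)}\poly(n,s)$, provided that a given supergraph $T$ of $S$ occurs in $p$ and one of three side conditions holds. He asked how far these conditions can be weakened and whether $T$ has to be given.

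We answer both questions. With no side condition, there is a zero-error reduction with expected running time $4^{\sigma(S)+\rho(T-E(S))}\poly(n,s)$. Here $\rho$ is the maximum edge density of a subgraph, and $\sigma(S)\le\Delta(S)$ is essentially the least maximum out-degree of a strongly connected orientation. If $T$ is unknown and $\rho(T)\le d$, the time is $4^{\sigma(S)}s^{2d}\poly(n,s)$. The dependence on $\sigma(S)$ disappears when $S$ excludes a fixed topological minor. Unless $\sharpP$ has randomized polynomial-time algorithms, the base $4$ is optimal for each of the two parameters, and so is the constant $2$ in $s^{2d}$.

We also show that \emph{every} family of linear combinations with polynomial-size patterns and coefficients and polynomially large treewidth is $\sharpP$-hard under non-uniform reductions. The reductions are uniform if the combinations are given explicitly or their large-treewidth patterns are sparse.
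\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and their vertices may carry colors. We write $\hom(H,G)$ for the number of maps $V(H)\to V(G)$ that preserve edges and colors, and $V_i(G)$ for the set of vertices of color $i$. A graph $S$ is \emph{colorful} if each vertex is its own color. A graph is \emph{$S$-colored} if its colors are vertices of $S$ and each edge joins two colors adjacent in $S$. When computing $\hom(S,G)$, we may assume that $G$ is $S$-colored, and we set $n=|V(G)|$.

\subsection{Graph motif parameters}

A \emph{graph motif parameter}~\cite{CDM} is a function on uncolored graphs of the form
\begin{equation}\label{eq:p}
p(\pcdot)=\sum_H\alpha_H\hom(H,\pcdot),
\end{equation}
where $H$ ranges over isomorphism types and finitely many $\alpha_H\in\mathbb Q$ are nonzero. This \emph{hom-expansion} is unique. We write $H\inhom p$ if $\alpha_H\ne0$, disregarding any colors of $H$. Throughout, $s$ is an upper bound on $|V(H)|$ for $H\inhom p$. One standard example is the number $\ind(H,\pcdot)$ of induced copies of $H$.

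\begin{fact}[see \cite{Lov,CDM}]\label{fact:ind}
The function $\ind(H,\pcdot)$ is a graph motif parameter with $s=|V(H)|$. The $s$-vertex graphs in its hom-expansion are exactly those that contain $H$ as a spanning subgraph.
\end{fact}

Since oracle answers have to be read, $\poly(n,s)$ also hides a polynomial in the bit length of the coefficients of $p$ over a common denominator. This length is $O(s^2)$ in all our lower bounds.

\subsection{Known complexity monotonicity}

A graph motif parameter is at least as hard to evaluate as each of its terms~\cite{CDM,ChenMengel}. This principle, called \emph{complexity monotonicity}, underlies many results in parameterized counting complexity. Its proof by inclusion-exclusion spends $2^{|E(S)|}$ oracle calls to extract the term $S$, which is too many for a $\sharpP$-hardness proof. Using Cai--F\"urer--Immerman (CFI) graphs, Curticapean gave a reduction that is polynomial when the maximum degree $\Delta(S)$ is bounded.

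\begin{thm}[\cite{Cur}]\label{thm:old}
Given $s$, colorful graphs $S\subseteq T$, a colored graph $G$, and an oracle for $p$ with $T\inhom p$, the value $\hom(S,G)$ can be computed in time $4^{\Delta(S)}\poly(n,s)$, provided that
\begin{enumerate}
\item[(a)] $S=T$, or
\item[(b)] the coefficients of all $H\inhom p$ with $|V(H)|=|V(T)|$ have the same sign, or
\item[(c)] no proper spanning subgraph $H$ of $T$ satisfies $H\inhom p$.
\end{enumerate}
\end{thm}

The main open question in~\cite{Cur} is how close one can get to assuming only $T\inhom p$. A second question is whether $T$ must be part of the input. Dwivedi, Pago and Seppelt~\cite{DPS} later developed the CFI method for homomorphism polynomials, where hosts carry arbitrary edge weights. They extract one term of a linear combination by an oracle circuit whose size is polynomial in the number of terms. In our setting, the oracle accepts only unweighted graphs and there may be exponentially many terms.

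\subsection{Complexity monotonicity without side conditions}

Let $\cc(\pcdot)$ denote the number of connected components. For a graph $T$ and a connected graph $S$, define
\[
\rho(T)=\max_{\emptyset\ne Z\subseteq V(T)}\frac{|E(T[Z])|}{|Z|},
\qquad
\sigma(S)=\max_{\emptyset\ne Z\subseteq V(S)}\frac{|E(S[Z])|+\cc(S-Z)}{|Z|}.
\]
For disconnected $S$, let $\sigma(S)$ be the maximum over its components. Counting the edges that meet $Z$ shows that $\rho(S)\le\sigma(S)\le\Delta(S)$, and that $\sigma(S)\le\Delta(S)/2$ if $S$ has no bridge. If $S$ has a spanning tree of maximum degree $k$, then $\sigma(S)\le\rho(S)+k$. Thus $\sigma$ can be bounded while $\Delta$ is not.

\begin{thm}\label{thm:main}
There is a zero-error randomized algorithm that outputs $\hom(S,G)$ when given
\begin{itemize}
\item as input a number $s$, colorful graphs $S\subseteq T$, and a colored graph $G$, and
\item an oracle for a graph motif parameter $p$ with $\max_{H\inhom p}|V(H)|\le s$ and $T\inhom p$.
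\end{itemize}
Its expected running time is
\[
4^{\sigma(S)}\cdot4^{\rho(T-E(S))}\cdot\poly(n,s).
\]
Moreover, the following variants hold.
\begin{enumerate}
\item[(i)] The second factor can be omitted if (b) or (c) holds, or if the input lists all graphs $H\inhom p$, or if the algorithm receives $\poly(s)$ bits of advice that depend only on $p$ and $S$. For a list, the time is also polynomial in its length.
\item[(ii)] If the input contains only an integer $d\ge\rho(T)$ in place of $T$, the second factor becomes $s^{2d}$.
\item[(iii)] For fixed $h$, the first factor can be omitted from all these bounds if $S$ contains no subdivision of $K_h$. The polynomial then depends on $h$.
\end{enumerate}
\end{thm}

Under (a), the second factor equals $1$. So in each case of Theorem~\ref{thm:old}, the exponent $\Delta(S)$ drops to $\sigma(S)$. The polynomial-time range grows from bounded degree to all classes that exclude a topological minor, including the planar graphs.

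One might hope that the side conditions can be dropped at no cost, at least when $S$ has bounded degree. This is not so, and each of the three exponential terms above is optimal in the worst case.

\begin{thm}\label{thm:lower}
Let $0<\eps<1$, and assume that $\SAT$ has no bounded-error polynomial-time algorithm. Then no bounded-error algorithm solves the problem of Theorem~\ref{thm:main}
\begin{enumerate}
\item in time $(4-\eps)^{\rho(T-E(S))}\poly(n,s)$, even if $\Delta(S)\le3$;
\item in time $(4-\eps)^{\sigma(S)}\poly(n,s)$, even if $S=T$ is connected;
\item in time $f(d)\,s^{(2-\eps)d}\poly(n,s)$ in variant (ii), for any function $f$, even if $\Delta(S)\le3$.
\end{enumerate}
Unless $\FP=\sharpP$, no deterministic algorithm solves it in time $\poly(n,s)$, even if $S=T$ and $\Delta(S)\le3$.
\end{thm}

The last statement concerns instances that satisfy (a), and its proof also applies to (c). These two cases of Theorem~\ref{thm:old}, as stated in the arXiv version of~\cite{Cur}, therefore need randomness or a further hypothesis.\footnote{In the proof given there, passing to a component of $S$ does not preserve (a), and in case (c) the colors outside $S$ may repeat.} Theorem~\ref{thm:main} establishes both with zero error. Our algorithm can be made deterministic under (b), and under (a) for connected $S$; see Remark~\ref{rem:det}.

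\subsubsection*{Implications for families of graph motif parameters}

In~\cite{Cur}, Theorem~\ref{thm:old} yields $\sharpP$-hardness for counting homomorphisms, subgraphs and induced subgraphs from suitable pattern classes. We obtain a result for arbitrary linear combinations.

Call a family $(p_t)_{t\ge1}$ of graph motif parameters \emph{wide} if its pattern sizes and coefficient lengths are bounded by $\poly(t)$ and, for every $t$, some $T_t\inhom p_t$ has treewidth at least $t$. Its \emph{evaluation problem} asks for $p_t(G)$, given $G$ and $t$ in unary.

\begin{thm}\label{thm:hard}
The evaluation problem of every wide family is $\sharpP$-hard under deterministic polynomial-time Turing reductions with polynomial advice. It is $\sharpP$-hard under zero-error randomized reductions without advice if
\begin{enumerate}
\item the graphs $H\inhom p_t$ can be listed in time $\poly(t)$, or
\item $\rho(T_t)=O(1)$, or
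\item $\rho(T_t)=O(\log t)$ and $T_t$ can be computed in time $\poly(t)$.
\end{enumerate}
On the other hand, some wide family is not $\sharpP$-hard under bounded-error reductions without advice, unless $\SAT$ has a bounded-error algorithm with running time $\ell^{O(\log\ell)}$ on inputs of length $\ell$.
\end{thm}

The first statement and item~2 need only the \emph{existence} of $T_t$, with no algorithm to construct it. This matters because large-treewidth terms are often found by algebraic arguments that do not exhibit them, see~\cite{RSW,CN}.

\subsection{Proof outline}

Following~\cite{Cur}, we multiply $G$ with a \emph{filter} that cancels unwanted terms of $p$, use interpolation to fix the number of vertices, and normalize by the value obtained for $G=S$. Three ingredients differ.

First, our filter comes from a strongly connected orientation of $S$. Each vertex performs inclusion-exclusion on its own outgoing edges, by means of signed vertex weights. This takes $O(2^{\sigma(S)})$ vertices per color, which we show to be optimal up to a polynomial factor for every connected $S$.

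Second, we allow the cancellations that conditions (a)--(c) were designed to prevent. The filtered value is $\hom(S,G)$ times a number that is independent of $G$ but may vanish. We label the host vertices with vertices of an induced-universal graph and give the labels independent weights. The number then becomes a nonzero polynomial in these weights, so random weights work. Our randomized lower bounds show that such a universal graph cannot be avoided: if $p$ counts induced copies of an unknown random graph, then all small queries return $0$.

Third, for variant (iii), we eliminate the vertices of $S$ in batches. Each batch is handled by a subgraph of $S$ on which $\sigma$ is bounded.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:filter} constructs the filter. Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:hard} are proved in Sections~\ref{sec:main}, \ref{sec:lower} and~\ref{sec:appl}. Section~\ref{sec:concl} states what remains open.

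\section{Preliminaries}\label{sec:prelim}

\subsection*{Treewidth and walls}

An \emph{elementary wall} is the usual $r\times r$ piece of the hexagonal grid, with vertices of degree one deleted. It is $2$-connected and has maximum degree at most $3$. We use two known results.

\begin{thm}[\cite{CC}]\label{thm:wall}
There is a constant $c$ such that, for every elementary wall $W$, every graph of treewidth at least $|V(W)|^c$ contains a subdivision of $W$.
\end{thm}

\begin{thm}[\cite{CM,Cur}]\label{thm:colhard}
Computing $\hom(W,G)$ for a colorful elementary wall $W$ and a colored graph $G$ is $\sharpP$-hard.
\end{thm}

\subsection*{Vertex weights}

A \emph{weighted graph} $B$ has integer vertex weights $w$, and we set $\|B\|=\sum_v|w(v)|$. A homomorphism $f$ from $H$ to $B$ is counted with weight $\prod_{v\in V(H)}w(f(v))$. For $A\subseteq V(B)$, let $p_{A,k}(B)$ be the value of~\eqref{eq:p} when we count only homomorphisms that send exactly $k$ vertices into $A$. The next lemma is a signed version of the cardinality filter of~\cite{Cur}.

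\begin{lem}\label{lem:weights}
The value $p_{A,k}(B)$ can be computed from $(s+1)^2$ values of $p$ on unweighted graphs with at most $(s+1)^2\|B\|$ vertices.
\end{lem}

\begin{proof}
For $x,y\in\{1,\dots,s+1\}$, replace each vertex $v$ by $|w(v)|\,x^{[v\in A]}y^{[w(v)<0]}$ pairwise non-adjacent twins. The value of $p$ on the resulting graph is a polynomial of degree at most $s$ in each of $x$ and $y$. Interpolate it, set $y=-1$, and take the coefficient of $x^k$.
\end{proof}

\subsection*{Orientations}

Every graph $T$ has an orientation with out-degrees at most $\lceil\rho(T)\rceil$, and a flow computation finds one in polynomial time~\cite{Hak}. The strongly connected analogue is due to Frank and Gy\'arf\'as~\cite{FG}. We need a version that allows bridges, so we include the path-reversal proof, as in~\cite{Bor}.

\begin{lem}\label{lem:orient}
Given a connected graph $S$, one can direct each edge in one or both ways, in polynomial time, so that the resulting digraph is strongly connected and has out-degrees at most $k=\lceil\sigma(S)\rceil+1$.
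\end{lem}

\begin{proof}
Double every bridge. This adds fewer than $|Z|$ edges inside any nonempty set $Z$. The resulting multigraph has a strongly connected orientation, which depth-first search finds.

Suppose that $v$ has out-degree greater than $k$. Call a vertex set \emph{tight} if it avoids $v$ and exactly one arc enters it. At least one arc enters every nonempty proper vertex set. Hence the union of two intersecting tight sets is tight, by submodularity, and so is the union of two disjoint tight sets joined by an arc. The maximal tight sets are therefore disjoint and pairwise non-adjacent.

Let $Z\ni v$ be the set of vertices in no tight set. At most $\cc(S-Z)$ arcs leave $Z$, so the out-degrees in $Z$ sum to at most $(\sigma(S)+1)|Z|\le k|Z|$. Thus some $u\in Z$ has out-degree less than $k$. Reverse a directed path from $v$ to $u$. This moves one unit of out-degree from $v$ to $u$. The number of arcs entering a set drops, by one, only if the set contains $u$ and avoids $v$. No such set was tight, so the digraph remains strongly connected. A suitable $u$ can be found by trying all vertices, and each step lowers the total excess over $k$.
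\end{proof}

\section{Constructing filters from orientations}\label{sec:filter}

We define the filter in slightly more generality than Theorem~\ref{thm:main} requires, for use in Section~\ref{sec:appl}.

\begin{defn}
A \emph{demand system} on a colorful graph $S$ assigns to each $i\in V(S)$ a family $\mathcal D_i$ of sets of colors, its \emph{demands}. An $S$-colored graph is \emph{closed} if every vertex of color $i$ has, for each $D\in\mathcal D_i$, a neighbor with color in $D$.

The weighted $S$-colored graph $X$ has a vertex $(i,a)$ of color $i$ and weight $(-1)^{|a|}$ for all $i\in V(S)$ and $a\subseteq\mathcal D_i$. Vertices $(i,a)$ and $(j,a')$ are adjacent iff $ij\in E(S)$, $j\notin\bigcup a$ and $i\notin\bigcup a'$.
\end{defn}

\begin{lem}\label{lem:filter}
For every $S$-colored graph $H$, the value $\hom(H,X)$ is $1$ if $H$ is closed and $0$ otherwise.
\end{lem}

\begin{proof}
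For a vertex $v$ of color $i$, let $M_v\subseteq\mathcal D_i$ consist of the demands that contain the color of no neighbor of $v$. A map $v\mapsto(i,a_v)$ is a homomorphism iff $a_v\subseteq M_v$ for all $v$. Hence
\[
\hom(H,X)=\prod_{v\in V(H)}\sum_{a\subseteq M_v}(-1)^{|a|}=\prod_{v\in V(H)}[M_v=\emptyset].\qedhere
\]
\end{proof}

For connected $S$, the \emph{standard demands} of $i$ are the sets $\{j\}$ for its out-neighbors $j$ in the digraph of Lemma~\ref{lem:orient}. With these demands, $X$ has at most $2^{\sigma(S)+2}$ vertices per color.

\begin{lem}\label{lem:closed}
With the standard demands, $S$ is the only closed $S$-colored graph on $|V(S)|$ vertices, up to isomorphism.
\end{lem}

\begin{proof}
Clearly $S$ is closed. If a color occurs in a closed graph, then so do its out-neighbors. By strong connectivity all colors occur, and on $|V(S)|$ vertices each occurs once. Every edge of $S$ is demanded by one of its ends, so it is present.
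\end{proof}

No filter for $S$ is much smaller, even among linear combinations of graphs. The proof is a rank argument in the spirit of the partial derivative method~\cite{NW}.

\begin{prop}\label{prop:size}
Let $S$ be connected with $k$ vertices. Let $X_1,X_2,\dots$ be weighted colored graphs with $N$ vertices in total, and let $\beta_j\in\mathbb Q$. If $\sum_j\beta_j\hom(H,X_j)=[H\simeq S]$ for all $S$-colored graphs $H$ on $k$ vertices, then $N\ge2^{\sigma(S)}/k$.
\end{prop}

\begin{proof}
Let $Z$ attain the maximum in $\sigma(S)$, let $E=E(S[Z])$, and let $\mathcal C$ be the set of components of $S-Z$. There is a family $\mathcal I$ of at least $2^{|\mathcal C|}/k$ subsets of $\mathcal C$ that all cover the same number of vertices.

For $(F,I),(F',I')\in2^E\times\mathcal I$, build a graph $H$ as follows. Start with $Z$ and the edges $F\cup(E\setminus F')$. Attach, as in $S$, one copy of each component in $I$ and one further copy of each component in $\mathcal C\setminus I'$. Then $H$ has $k$ vertices, and $H\simeq S$ iff $I=I'$ and $F'\subseteq F$. So the matrix of values $\sum_j\beta_j\hom(H,X_j)$ is triangular with unit diagonal, and its rank is at least $2^{\sigma(S)|Z|}/k$.

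Once $j$ and the images of $Z$ are fixed, the count is a function of $(F,I)$ times a function of $(F',I')$. The rank is therefore at most $N^{|Z|}$.
\end{proof}

\section{Filtering a linear combination}\label{sec:main}

\subsection{The host graph}\label{sec:host}

Fix a colorful graph $S$ with a demand system, a set of colors $K\subseteq V(S)$, and an uncolored graph $U$. Let $*$ be a new color, and let $r=(r_{i,u})$ be integers indexed by $i\in V(S)\cup\{*\}$ and $u\in V(U)$. For an $S$-colored graph $G$, the weighted graph $B(G,r)$ has
\begin{itemize}
\item a vertex $(g,a,u)$ of color $i$ and weight $(-1)^{|a|}r_{i,u}$, for all $i\in V(S)$, $g\in V_i(G)$, $a\subseteq\mathcal D_i$ and $u\in V(U)$, and
\item a vertex $(*,u)$ of color $*$ and weight $r_{*,u}$, for all $u\in V(U)$.
\end{itemize}
We call $u$ the \emph{label} of the vertex. Two vertices whose colors do not form an edge of $S$ are adjacent iff their labels are adjacent in $U$. Vertices $(g,a,u)$ and $(g',a',u')$ with colors $ij\in E(S)$ are adjacent iff $uu'\in E(U)$, $gg'\in E(G)$, and $(i,a)$ is adjacent to $(j,a')$ in $X$.

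Let $A$ be the set of vertices with colors in $K$. We now forget the colors and set
\[
\Psi(G,r)=p_{A,|K|}(B(G,r)),\qquad\Phi(r)=\Psi(S,r).
\]
Both values can be computed by Lemma~\ref{lem:weights}.

For an uncolored graph $H$ and $c\colon V(H)\to V(S)\cup\{*\}$, let $H_c$ be the $S$-colored graph obtained by applying $c$, deleting the vertices of color $*$, and deleting all edges whose colors do not form an edge of $S$. Call $c$ \emph{admissible} for $H$ if $H_c$ is closed and exactly $|K|$ vertices have colors in $K$.

\begin{lem}\label{lem:identity}
If $\hom(H_c,G)=z$ for all $H$ and all admissible $c$, then $\Psi(G,r)=z\,\Phi(r)$.

Moreover, $\Phi$ is a polynomial of degree at most $s$. For an induced subgraph $R$ of $U$ and $c_0\colon V(R)\to V(S)\cup\{*\}$, the coefficient of $\prod_{u\in V(R)}r_{c_0(u),u}$ in $\Phi$ is
\[
\sum_F\alpha_F\,|\aut(F)|,
\]
where $F$ ranges over the spanning subgraphs of $R$ for which $c_0$ is admissible, and $\aut(F)$ is the automorphism group of the uncolored graph $F$.
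\end{lem}

\begin{proof}
Group the homomorphisms from $H$ to $B(G,r)$ by the colors $c$ and labels $\lambda$ that they assign. The map $\lambda$ must be a homomorphism from $H$ to $U$. The remaining coordinates form an arbitrary pair of homomorphisms from $H_c$ to $G$ and to $X$. Lemma~\ref{lem:filter} thus gives
\[
\Psi(G,r)=\sum_H\alpha_H\sum_{c\text{ admissible}}\hom(H_c,G)\sum_{\lambda\colon H\to U}\ \prod_{v\in V(H)}r_{c(v),\lambda(v)}.
\]
Since $\hom(H_c,S)=1$, the first claim and the degree bound follow.

A triple $(H,c,\lambda)$ yields the stated monomial iff $\lambda$ is a bijection onto $V(R)$ and $c=c_0\circ\lambda$. As $R$ is induced in $U$, the image $F=\lambda(H)$ is then a spanning subgraph of $R$. Each such $F$ arises from $|\aut(F)|$ maps $\lambda$, and $c$ is admissible for $H$ iff $c_0$ is admissible for $F$.
\end{proof}

\subsection{Witnesses}

\begin{defn}
A graph $R\supseteq S$ is a \emph{witness} for $S$ if $\sum_F\alpha_F|\aut(F)|\ne0$, where $F$ ranges over the graphs on $V(R)$ with $E(S)\subseteq E(F)\subseteq E(R)$.
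\end{defn}

\begin{lem}\label{lem:witness}
Let $S\subseteq T$ and $T\inhom p$. Then some spanning subgraph $R$ of $T$ with $R\inhom p$ is a witness for $S$. If (b) or (c) holds, then $T$ itself is a witness.
\end{lem}

\begin{proof}
Choose $R$ edge-minimal among the spanning subgraphs of $T$ with $S\subseteq R$ and $R\inhom p$. Its sum has exactly one nonzero term. Under (c) we have $R=T$. Under (b), the sum for $T$ has a nonzero term and no two terms of opposite signs.
\end{proof}

We do not need to know the witness. It suffices to know a graph that contains it.

\begin{lem}\label{lem:extract}
Suppose we are given a connected colorful graph $S$, a graph $U$ and a set $L\subseteq V(U)$. Suppose that $U$ contains an induced copy of a witness for $S$ in which $V(S)$ is mapped into $L$. With an oracle for $p$, we can then compute $\hom(S,G)$ with zero error in expected time
\[
\bigl(2^{\sigma(S)}|L|+|V(U)|\bigr)^2\,\poly(n,s,\log|V(U)|).
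\]
\end{lem}

\begin{proof}
Use the standard demands and $K=V(S)$. By Lemma~\ref{lem:closed}, a coloring $c$ is admissible iff $H_c\simeq S$. Hence $\Psi(G,r)=\hom(S,G)\,\Phi(r)$.

Set $r_{i,u}=0$ for $i\in V(S)$ and $u\notin L$. Let $c_0$ color the copy of $S$ in the witness by $V(S)$, and the rest of the witness by $*$. The associated monomial avoids the variables set to zero, and its coefficient is nonzero by Lemma~\ref{lem:identity}.

Draw the other variables independently and uniformly from $\{1,\dots,2s\}$. By the Schwartz--Zippel lemma, $\Phi(r)\ne0$ with probability at least $1/2$. Repeat until this happens, and output $\Psi(G,r)/\Phi(r)$. We omit vertices of weight $0$. Both weighted graphs involved satisfy
\[
\|B\|\le2s\bigl(\max(n,s)\,2^{\sigma(S)+2}|L|+|V(U)|\bigr),
\]
so the queries of Lemma~\ref{lem:weights} can be written down in the stated time.
\end{proof}

\subsection{Patterns that exclude a topological minor}

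Trees already have unbounded $\sigma$, so by Proposition~\ref{prop:size} no single filter for $S$ can give variant (iii). We reduce to subgraphs of $S$ instead.

Fix $h$, and let $S$ contain no subdivision of $K_h$. By Mader's theorem~\cite{Mad}, there is an integer $\delta=\delta(h)\ge1$ such that every topological minor of $S$ is $\delta$-degenerate. We need a counting argument that is standard for sparse graphs, see for example~\cite{Kim}.

\begin{lem}\label{lem:count}
Let $Z\subseteq V(S)$, and let $\mathcal P$ be a family of disjoint connected vertex sets in $S-Z$. For $P\in\mathcal P$, let $N_P\subseteq Z$ be a nonempty set of vertices that each have a neighbor in $P$. If the sets $N_P$ of size at most $\delta+1$ are pairwise distinct, then $|\mathcal P|\le(\delta+2^\delta)|Z|$.
\end{lem}

\begin{proof}
Start with the edgeless graph on $Z$. For each $P$ in turn, add one missing edge inside $N_P$ if there is one. The final graph is a topological minor of $S$ and hence $\delta$-degenerate. It has at most $\delta|Z|$ edges and at most $2^\delta|Z|$ nonempty cliques, each of size at most $\delta+1$. If $P$ added no edge, then $N_P$ is one of these cliques.
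\end{proof}

\begin{lem}\label{lem:elim}
Let $S$ be connected. Then $\hom(S,G)$ can be computed in polynomial time with oracles for $\hom(S',\pcdot)$, where $S'$ ranges over at most $|V(S)|$ connected subgraphs of $S$ with $\sigma(S')=O_h(1)$. These subgraphs do not depend on $G$.
\end{lem}

\begin{proof}
We maintain a set $A\subseteq V(S)$ of active vertices and a family $\mathcal Y$ of distinct nonempty subsets of $A$, each of size at most $\delta+1$. Every $Y\in\mathcal Y$ has a table $f_Y\colon\prod_{i\in Y}V_i(G)\to\mathbb N$, and
\begin{equation}\label{eq:inv}
\hom(S,G)=\sum_{\phi\colon S[A]\to G}\ \prod_{Y\in\mathcal Y}f_Y(\phi|_Y),
\end{equation}
where $\phi$ ranges over homomorphisms. Every $Y$ also has a \emph{carrier}, a connected set $P_Y\subseteq V(S)\setminus A$ that contains a neighbor of each vertex of $Y$. The carriers are pairwise disjoint. Initially $A=V(S)$ and $\mathcal Y=\emptyset$. Let $\hat S$ be obtained from $S[A]$ by making each $Y\in\mathcal Y$ a clique. This graph will remain connected.

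\smallskip
\emph{One step.} Choose a smallest nonempty $C\subseteq A$ whose neighborhood $Y_0\subseteq A\setminus C$ in $\hat S$ has size at most $\delta+1$. Such a set exists because $A$ qualifies. By minimality, $C$ is a component of $\hat S-Y_0$, so we can find it by trying all $Y_0$. Let $\mathcal Y_C$ consist of the members of $\mathcal Y$ that meet $C$. They are subsets of $C\cup Y_0$. For each assignment $\psi$ to $Y_0$, define
\[
f(\psi)=\sum_\phi\prod_{Y\in\mathcal Y_C}f_Y\bigl((\phi\cup\psi)|_Y\bigr).
\]
Here $\phi$ ranges over the assignments to $C$ for which $\phi\cup\psi$ preserves all edges of $S[A]$ that meet $C$.

If $Y_0=\emptyset$, then $C=A$ and $f$ is the answer. Otherwise, delete $C$ from $A$ and replace $\mathcal Y_C$ by the single set $Y_0$, with table $f$ and carrier $C\cup\bigcup_{Y\in\mathcal Y_C}P_Y$. If $Y_0$ was already in $\mathcal Y$, multiply the two tables and keep the old carrier. This preserves~\eqref{eq:inv} and the other invariants. Table entries count assignments to sets of eliminated vertices, so they are at most $n^{|V(S)|}$.

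\smallskip
\emph{Computing $f$.} For $Y\in\mathcal Y_C$, choose one edge from each vertex of $Y\cap C$ to $P_Y$. Let $R_Y$ be a minimal subtree of $S[P_Y]$ that contains the ends of these edges in $P_Y$. Let $S'$ consist of $S[C]$, the trees $R_Y$ and the chosen edges. It is a connected subgraph of $S$, and its vertices outside $C$ have degree at most $\delta+1$.

Given $\psi$, define a weighted $S'$-colored graph $G'$. For $i\in C$, keep those vertices of $V_i(G)$ that are adjacent to $\psi(j)$ for all $j\in Y_0$ with $ij\in E(S)$, and keep the edges of $G$ among the retained vertices. For each vertex of $R_Y$, the color class is the set of assignments to $Y\cap C$. Along edges of $R_Y$, join equal assignments. Along the chosen edge at $i\in Y\cap C$, join each assignment to its value at $i$, if that vertex was retained. In one color class of $R_Y$, weight each assignment by the value of $f_Y$ on it and $\psi$. All other weights are $1$.

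Then $f(\psi)=\hom(S',G')$. Modulo a prime $q$, each weight can be simulated by fewer than $q$ twins. Polynomially many primes of polynomial size determine $f(\psi)$ by the Chinese remainder theorem.

\smallskip
\emph{Bounding $\sigma(S')$.} Let $\emptyset\ne J\subseteq V(S')$ and $J_0=J\cap C$. We have $|E(S'[J])|\le\delta|J|$, and the degree bound gives $\cc(S'-J)\le\cc(S'-J_0)+\delta|J|$. If $J_0=\emptyset$, then $\cc(S'-J_0)=1$. Otherwise, apply Lemma~\ref{lem:count} to $Z=J_0\cup Y_0$ and the following sets:
\begin{itemize}
\item For each $Y\in\mathcal Y_C$ with $Y\subseteq Z$, take $P=P_Y$ and $N_P=Y$. These sets $N_P$ are distinct.
\item For each component $C'$ of $\hat S[C\setminus J_0]$, let $P$ be the union of $C'$ and the carriers of all $Y$ that meet $C'$. Let $N_P$ be the neighborhood of $C'$ in $\hat S$. Since $C'$ is smaller than $C$, we have $|N_P|>\delta+1$.
\end{itemize}
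The sets $P$ are disjoint, because each $Y$ is a clique of $\hat S$ and so meets at most one $C'$. Every component of $S'-J_0$ is a tree $R_Y$ with $Y\subseteq Z$ or contains some $C'$. Hence $\cc(S'-J_0)\le(\delta+2^\delta)(|J|+\delta+1)$. Altogether, $\sigma(S')\le2\delta+(\delta+2)(\delta+2^\delta)$.
\end{proof}

\subsection{Choosing the universal graph}

It remains to supply $U$. We label each vertex by its out-neighbors, as in the adjacency labeling scheme of Kannan, Naor and Rudich~\cite{KNR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The value $\hom(S,G)$ is the product of the values $\hom(S',G)$ over the components $S'$ of $S$. Fix such an $S'$ and put $\rho=\rho(T-E(S))$. Orient $T-E(S)$ with out-degrees at most $\lceil\rho\rceil$, and $S-E(S')$ with out-degrees at most $\lceil\rho(S)\rceil$. Let $N^+(v)$ be the set of out-neighbors of $v$ in the union of these orientations.

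Let $U$ have the vertices $(v,b)$ with $v\in V(T)$ and $b\subseteq N^+(v)$. Join $(v,b)$ and $(v',b')$ iff $vv'\in E(S')$ or $v'\in b$ or $v\in b'$. Every spanning subgraph $R$ of $T$ that contains $S'$ is induced in $U$ by the vertices $(v,N^+(v)\cap N_R(v))$. By Lemma~\ref{lem:witness}, one of these graphs is a witness for $S'$.

Let $L$ consist of the vertices $(v,b)$ with $v\in V(S')$. No edge of $S-E(S')$ meets $S'$, so $|L|\le s2^{\rho+1}$. Also $|V(U)|\le s2^{\rho+\rho(S)+2}$. Since $\rho(S)\le\sigma(S)$, Lemma~\ref{lem:extract} gives the main bound.

For (i), take $L=V(U)$ with one of the following graphs $U$. Under (b) or (c), let $U=T$. Given a list, let $U$ be the disjoint union of its graphs. Given advice, let it describe the disjoint union of one witness on at most $s$ vertices for each $S'$. In each case, $U$ contains an induced witness by Lemma~\ref{lem:witness}.

For (ii), let $U_{s,d}$ have the vertices $(v,b)$ with $v\in[s]$, $b\subseteq[s]\setminus\{v\}$ and $|b|\le d$. Join $(v,b)$ and $(v',b')$ iff $v'\in b$ or $v\in b'$. This graph has at most $s^{d+1}$ vertices. It contains an induced copy of every graph $R$ with $|V(R)|\le s$ and $\rho(R)\le d$, and hence of a witness. Apply Lemma~\ref{lem:extract} with $L=V(U_{s,d})$.

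For (iii), apply Lemma~\ref{lem:elim} to each component of $S$, and answer its queries to $\hom(S',\pcdot)$ as above. The constructions of $U$ are valid for every connected subgraph $S'$ of $S$. Only the bound on $|L|$ used that $S'$ is a component, and now $\rho(S)\le\delta$ gives $|L|\le|V(U)|=O_h(s2^\rho)$ instead. As $\sigma(S')=O_h(1)$, the first factor disappears.
\end{proof}

\begin{rem}\label{rem:det}
Randomness is used only to find $r$ with $\Phi(r)\ne0$. Let $U=T$. If $S=T$ is connected, we can take $r_{i,i}=1$ and all other variables $0$. Under (b), set $r_{*,u}=z$ for all $u$ and all other variables to $1$. The coefficient of $z^{|V(T)|-|V(S')|}$ in $\Phi$ is then a nonempty sum of terms of equal sign, so some $z\in\{0,\dots,s\}$ works.
\end{rem}

\section{Limits of oracle reductions}\label{sec:lower}

Queries are written explicitly, as adjacency matrices or lists. An algorithm that runs for $\tau$ steps thus writes at most $\tau$ vertices and at most $\tau$ edges in total. Its \emph{zero run} is the computation in which every query is answered by $0$, cut off after $\tau$ steps. The zero run needs no oracle. We show that it is correct whenever the algorithm is too fast.

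\begin{lem}\label{lem:needle}
Let $Q$ be a random graph on $[m]$ that always contains a fixed perfect matching and takes each value with probability at most $\pi$. For any fixed graphs with at most $\tau$ edges in total, the probability that one of them contains an induced copy of $Q$ is at most $(2\tau)^{m/2}\pi$.
\end{lem}

\begin{proof}
An induced embedding is determined by the oriented images of the $m/2$ matching edges, and it determines $Q$.
\end{proof}

For even $m$, let $Q_m$ contain a fixed perfect matching and every other pair independently with probability $1/2$. Here $\pi=2^{-m(m-2)/2}$, and the bound of the lemma becomes
\begin{equation}\label{eq:needle}
(8\tau/2^m)^{m/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $(W,G)$ be an instance of the problem in Theorem~\ref{thm:colhard}, and assume that $\ell=|V(W)|+|V(G)|$ is large. In each part we use the supposed algorithm to compute $\hom(W,G)$ in polynomial time without an oracle.

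\smallskip
\emph{Parts 1 and 2.} Let $m=2\lceil\gamma\log_2\ell\rceil$ for a constant $\gamma$. Let $T$ consist of $W$ and $K_m$ joined by one edge, and let $s=|V(T)|$. Then $\rho(T)\le m/2$. Since $T$ has a spanning tree of maximum degree at most $4$, also $\sigma(T)\le m/2+4$.

For Part~1, set $S=W$. For Part~2, set $S=T$, and extend $G$ by one vertex for each color of $K_m$ and by all edges at these vertices that $T$ permits. Either way, the correct output is the original value $\hom(W,G)$.

The running time is at most $\tau=(4-\eps)^{m/2}\ell^a$, for a constant $a$ independent of $\gamma$. Choose $\gamma$ so large that $8\tau/2^m=8(1-\eps/4)^{m/2}\ell^a=o(1)$. Note that $\tau$ is polynomial in $\ell$.

Let $H$ arise from $T$ by replacing $K_m$ with $Q_m$, and let $p=\ind(H,\pcdot)$. By Fact~\ref{fact:ind}, we have $T\inhom p$ for every outcome. So the algorithm with oracle $p$ is correct with probability at least $2/3$. For fixed coin tosses, the queries of the zero run do not depend on $Q_m$. By~\eqref{eq:needle}, with probability $1-o(1)$ none of them contains an induced copy of $Q_m$. In that case $p$ vanishes on all of them, and the two runs coincide. The zero run is therefore correct with probability at least $2/3-o(1)$, contradicting the assumption.

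\smallskip
\emph{Part 3.} Fix $d\ge2$ and let $m=2\ell$. Form $Q$ from a perfect matching on $[m]$ by letting each vertex pick $d-1$ vertices independently and uniformly, and joining it to those different from itself. Then $\rho(Q)\le d$. By the AM--GM inequality, any particular outcome $Q_0$ has probability at most
\[
\prod_{v\in[m]}\Bigl(\frac{\deg_{Q_0}(v)+1}{m}\Bigr)^{d-1}\le\Bigl(\frac{2d+1}{m}\Bigr)^{(d-1)m}.
\]
Let $T$ be the disjoint union of $W$ and $Q$, and set $S=W$, $s=|V(T)|\le3\ell$ and $p=\ind(T,\pcdot)$. The input does not depend on $Q$. The running time is $\tau=O_d(\ell^{(2-\eps)d+a})$, with $a$ independent of $d$. Lemma~\ref{lem:needle} gives the bound
\[
\Bigl(2\tau\bigl((2d+1)/m\bigr)^{2d-2}\Bigr)^{m/2},
\]
which is $o(1)$ once $\eps d>a+2$. We conclude as before.

\smallskip
\emph{Deterministic algorithms.} Let $\Lambda=\{3,\dots,\ell+2\}$, and let $S=T$ be the disjoint union of $W$ and the cycles $C_j$ for $j\in\Lambda$. Add these colorful cycles to $G$ and set $s=2|V(T)|$. The zero run makes $\poly(\ell)$ queries of size $\poly(\ell)$.

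For $J\subseteq\Lambda$, let $g_J=\prod_{j\in J}\hom(C_j,\pcdot)$. There are $2^{2^\ell}$ sums of distinct functions $g_J$, but they take only $2^{\poly(\ell)}$ value vectors on the queries. The difference of two sums with the same vector is a combination $\sum_J\beta_Jg_J$ that vanishes on all queries, with $\beta_J\in\{-1,0,1\}$ not all zero. Choose $I$ with $\beta_I\ne0$ and set
\[
p=\hom(W,\pcdot)\cdot g_{\Lambda\setminus I}\cdot\sum_J\beta_Jg_J,
\]
with $W$ uncolored. A product of homomorphism counts is the count from the disjoint union. Distinct sets $J$ give non-isomorphic graphs on at most $s$ vertices, and $J=I$ gives $T$. So $p$ is a valid oracle that vanishes on all queries. The zero run thus outputs $\hom(W,G)$, and $\FP=\sharpP$.

All graphs $H\inhom p$ have the same value of $|E(H)|-|V(H)|$. Hence (c) holds as well, and the argument also works with $S=W$.
\end{proof}

\section{Applications of the main reduction}\label{sec:appl}

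For Theorem~\ref{thm:hard}, we know that $T_t$ contains a subdivided wall, but we may know neither $T_t$ nor the lengths of the subdividing paths. Demands with several colors let us treat all subdivisions at once.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $(W,G)$ be an instance of the problem in Theorem~\ref{thm:colhard}. By Theorem~\ref{thm:wall}, we can choose $t=\poly(|V(W)|)$ so that $T_t$ contains a subdivision of $W$. Let $p=p_t$, with size bound $s=\poly(t)$. Fix a strongly connected orientation of $W$, which exists because $W$ is $2$-connected.

We extend $W$ to a colorful graph $S$ with demands, and $G$ to an $S$-colored graph $G^+$. For each arc $e$ from $i$ to $j$, do the following.
\begin{itemize}
\item Put $e_0=j$ and add new colors $e_1,\dots,e_s$. Add the edges $ie_q$ and $e_qe_{q-1}$ for $1\le q\le s$.
\item Give $i$ the demand $\{e_0,\dots,e_s\}$. For $q\ge1$, give $e_q$ the single demand $\{e_{q-1}\}$.
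\item For $q\ge1$, let $V_{e_q}(G^+)$ be a copy of $V_j(G)$. Join it to $V_{e_{q-1}}(G^+)$ by the identity matching, and to $V_i(G)$ in the same way as $V_j(G)$.
\end{itemize}
Every color has at most three demands. We use the construction of Section~\ref{sec:host} with $K=V(W)$.

Let $c$ be admissible for $H$. For each arc from $i$ to $j$, following demands in $H_c$ leads from any vertex of color $i$ to one of color $j$. So all colors in $K$ occur, and each $i\in K$ occurs on exactly one vertex $v_i$. Every vertex of color $e_q$ is joined to $v_j$ by a path with colors $e_q,e_{q-1},\dots,e_0$. A homomorphism to $G^+$ must therefore send it to the copy of the image of $v_j$.

A choice of images for the vertices $v_i$ thus has at most one extension to $H_c$. It extends if it is a homomorphism from $W$ to $G$, by the definition of $G^+$. It extends only in that case, because $v_i$ has a neighbor with color in $\{e_0,\dots,e_s\}$ for every arc $e$ leaving $i$. Hence $\hom(H_c,G^+)=\hom(W,G)$, and Lemma~\ref{lem:identity} gives
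\[
\Psi(G^+,r)=\hom(W,G)\,\Phi(r).
\]

Next, define a coloring $c_0$ of $T_t$. Color the branch vertices of the subdivided wall by $V(W)$. Color the inner vertices of the path for each arc $e$ by $e_1,e_2,\dots$, starting at the head of $e$. Color all other vertices by $*$. Then $c_0$ is admissible for $T_t$. Let $R$ be an edge-minimal spanning subgraph of $T_t$ such that $R\inhom p$ and $c_0$ is admissible for $R$. By Lemma~\ref{lem:identity}, the polynomial $\Phi$ is nonzero whenever $U$ contains an induced copy of $R$.

With advice, we supply $U=R$ and a point $r$ with entries in $\{1,\dots,2s\}$ and $\Phi(r)\ne0$. These depend only on $W$, and only polynomially many walls occur for each input length. Without advice, we choose $r$ at random as in Lemma~\ref{lem:extract}. In case~1, let $U$ be the disjoint union of the listed graphs. In case~2, let $U=U_{s,d}$ for a constant $d\ge\sup_t\rho(T_t)$. In case~3, build $U$ from $T_t$ as in the proof of Theorem~\ref{thm:main}, with no edges prescribed. In each case $U$ has polynomial size and contains $R$ as an induced subgraph.

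\smallskip
For the last statement, draw $Q_2,Q_4,\dots$ independently and set $p_t=\ind(Q_{2t},\pcdot)$. Every outcome is a wide family, since $K_{2t}\inhom p_t$. Suppose that every outcome is $\sharpP$-hard under bounded-error reductions. There are countably many reductions from $\SAT$, so one of them, with time bound $\ell^a$, is correct for a set of outcomes of positive probability. By L\'evy's zero-one law, we can fix finitely many $Q_{2t}$ so that it is correct with conditional probability at least $0.99$.

We simulate this reduction with those graphs hard-wired. Sample the remaining $Q_{2t}$ with $t\le(a+1)\log_2\ell$, and answer queries in this range by brute force in time $\ell^{O(\log\ell)}$. Answer all other queries by $0$. By~\eqref{eq:needle}, some answer is wrong with probability at most
\[
\sum_{t>(a+1)\log_2\ell}(8\ell^a/4^t)^t=o(1).
\]
So the simulation solves $\SAT$ with probability at least $0.66-o(1)$, which majority voting amplifies.
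\end{proof}

\section{Conclusion and future work}\label{sec:concl}

The hypothesis $S\subseteq T\inhom p$ alone suffices to extract $\hom(S,\pcdot)$ from $p$. For patterns $S$ that exclude a topological minor, the worst-case cost is $4^{\rho(T)}$ when $T$ is given and $s^{2d}$ when only $d\ge\rho(T)$ is known, up to lower-order factors.

We have not determined whether the factor $4^{\sigma(S)}$ is necessary for general $S$ once a witness is known, for instance under (b) or (c). Proposition~\ref{prop:size} shows that a filter for $S$ cannot avoid it, but the proof of Theorem~\ref{thm:lower} relies on hiding the witness. Subdivided cliques and unbalanced bicliques are natural test cases. It would also be interesting to derandomize the reduction when the hom-expansion is listed explicitly, since our deterministic lower bound does not apply there.

\end{document}
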